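\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sm}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Sharp asymptotics for extremal sums and products\\ of distances on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x_1,\dots,x_N$ be points of the unit sphere $\Sp^d$, $d\ge2$, and let $\alpha>0$ not be an even integer. The smallest possible maximum and the largest possible minimum of $\sum_j|x-x_j|^\alpha$ on $\Sp^d$ are known to differ from its mean value by quantities of order $N^{-\alpha/d}$. We prove that each difference is asymptotic to a constant times $N^{-\alpha/d}$, the constant being given by the same problem for periodic configurations in $\R^d$. The corresponding result holds for the maximum of $\prod_j|x-x_j|$. For $d=8$ and $d=24$, one of the two constants is a value of the Epstein zeta function of the $E_8$ or the Leech lattice. The proof copies a piece of a good configuration onto another manifold and repairs the potential by moving the points along a flow.
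\end{abstract}

\noindent Keywords: polarization, Chebyshev constant, sums of distances, Epstein zeta function

\medskip
\noindent MSC Classification Numbers: 31C20, 52A40, 41A60

\section{Introduction}
Let $\Sp^d\subset\R^{d+1}$, $d\ge2$, be the unit sphere and $|\Sp^d|$ its area. Put $g_\alpha(t)=t^\alpha$ for $\alpha>0$ and $g_0(t)=\log t$, and let $W_\alpha$ be the mean value of $g_\alpha(|x-y|)$ over $y\in\Sp^d$. To a configuration $X=\{x_1,\dots,x_N\}\subset\Sp^d$, with repetitions allowed, we associate the function of mean zero
\begin{equation}\label{FX}
F_X(x):=\sum_{j=1}^N g_\alpha(|x-x_j|)-NW_\alpha .
\end{equation}
We study the two extremal quantities
$$
D_N^+:=\inf_{\#X=N}\ \sup_{\Sp^d}F_X,\qquad D_N^-:=\inf_{\#X=N}\ \sup_{\Sp^d}(-F_X).
$$
Thus $NW_\alpha+D_N^+$ is the smallest possible maximum of the sum in (\ref{FX}), and $NW_\alpha-D_N^-$ is its largest possible minimum. Up to sign, the first is the {\bf Riesz polarization} (or Chebyshev) constant of the sphere with parameter $s=-\alpha$, see \cite[Chapter 14]{BHS}. For $\alpha=0$ it is the spherical form of Chebyshev's problem for monic polynomials, while $D_N^-=\infty$. If $\alpha$ is a positive even integer, spherical designs show that $D_N^\pm=0$ for large $N$. We therefore assume throughout that
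\begin{equation}\label{standing}
\alpha\ge0,\quad \alpha\ne2,4,6,\dots,\qquad \eps\in\{+,-\},\quad \eps=+\ \text{ if }\alpha=0 .
\end{equation}

Extrema of such sums were considered by Stolarsky \cite{St}. Wagner \cite{W1,W2} found the order of magnitude,
\begin{equation}\label{wagner}
C^{-1}N^{-\alpha/d}\le D_N^\eps\le CN^{-\alpha/d}.
\end{equation}
For recent bounds of this kind, with applications to greedy sequences, see \cite{BMMS,BKMS}. Exact or asymptotically exact solutions of polarization problems are known:\\[5pt]
i) on the circle \cite{HKS},\\
ii) on $\Sp^d$ for special values of $N$, see e.g.\ \cite{B},\\
iii) for the nonintegrable kernels $|x-y|^{-s}$, $s\ge d$, to leading order \cite{BHRS}.\\[5pt]
These works leave open whether $N^{\alpha/d}D_N^\eps$ has a limit. A similar question for Green potentials on Riemann surfaces is raised in \cite{HX}. One difficulty is that the kernel grows with the distance, so good configurations cannot simply be placed side by side. Another is that one additional point changes $F_X$ by an amount of order $1$, which is at least the order of $D_N^\eps$.

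To describe the limit, let $X\subset\R^d$ be periodic under a lattice $\Lambda$, with points $x_1,\dots,x_N$ in a fundamental domain. The analogue of (\ref{FX}) is
\begin{equation}\label{Fper}
F_X(x):=\frac1{|\R^d/\Lambda|}\sum_{j=1}^N\ \sum_{\xi\in\Lambda^*\setminus\{0\}}\widehat g_\alpha(\xi)\,e^{2\pi i\xi\cdot(x-x_j)},
\end{equation}
in the sense of distributions. Here $\widehat g_\alpha$ is the Fourier transform of $g_\alpha(|x|)$, which for $\xi\neq0$ is a nonzero multiple of $|\xi|^{-d-\alpha}$. We set
$$
c^\eps_{\alpha,d}:=\inf\Big\{\sup_{\R^d}\,\eps F_X:\ X\text{ periodic, of density }1\Big\}.
$$

\begin{theorem}\label{main}
Let $d\ge2$ and assume (\ref{standing}). Then $0<c^\eps_{\alpha,d}<\infty$ and
$$
\lim_{N\to\infty}N^{\alpha/d}D_N^\eps=c^\eps_{\alpha,d}\,|\Sp^d|^{\alpha/d}.
$$
\end{theorem}

Let $\zeta_\Lambda(s)$ denote the analytic continuation of $\sum_{v\in\Lambda\setminus\{0\}}|v|^{-s}$.

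\begin{theorem}\label{explicit}
Let $d=8$ or $24$ and let $\Lambda$ be the $E_8$ or the Leech lattice, of covolume $1$. If $\alpha>0$ is not an even integer and $\eps$ is the sign of $\Gamma(-\alpha/2)$, then
$$
\lim_{N\to\infty}N^{\alpha/d}D_N^\eps=|\zeta_\Lambda(-\alpha)|\,|\Sp^d|^{\alpha/d}.
$$
In particular, for $0<\alpha<2$,
$$
\max_{x_1,\dots,x_N}\ \min_{x\in\Sp^d}\ \sum_{j=1}^N|x-x_j|^\alpha
=NW_\alpha+\big(\zeta_\Lambda(-\alpha)+o(1)\big)\Big(\frac{|\Sp^d|}{N}\Big)^{\alpha/d}.
$$
\end{theorem}

Three ideas in the proof have precedents. Writing a configuration minus its background as a divergence, and cutting off the vector field in order to glue, is the principle of screening for energy problems \cite{SS,PS1}. The use of a flow with prescribed divergence goes back to Moser \cite{Mo}. Exact cancellation is obtained by moving points and using a topological argument in \cite{BRV}. Here we need a pointwise bound for the potential, and we have only an $L^1$ bound to start from.

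Section \ref{prelim} contains estimates for some linear operators. In Section \ref{tori} we consider flat tori and compute the constant of Theorem \ref{explicit}. In Section \ref{moving} we show that a smooth change of the potential can be produced by a small motion of the points. Section \ref{sphere} compares the sphere with the tori and completes the proofs. We close with comments on what remains open.

\section{General preliminaries}\label{prelim}
By a \emph{model} $M_1$ we mean either $\Sp^d$ or a flat torus $\R^d/\Lambda$. We work on its dilates $M=rM_1$. The distance $|x-y|$ is the chordal one on a sphere and the flat one on a torus, and $B(x,t)$ is the corresponding ball. We write $dx$ for the volume element and $\overline f$ for the mean value of $f$ on $M$. A configuration $X$ is identified with its counting measure. Its \emph{density} is $n=\#X/|M|$, and $X-n$ stands for $X-n\,dx$.

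The function $F_X$ is defined on a torus by (\ref{Fper}), and on a sphere by (\ref{FX}) with the mean value for that sphere. Let $K$ be the integral operator with kernel $k(x,y):=-\eps F_{\{y\}}(x)$. This kernel is symmetric, bounded below, and of mean zero. Put
$$
U_X:=KX=K(X-n),\qquad V_X:=U_X-\inf U_X\ge0,
$$
and
\begin{equation}\label{e}
e(X):=n^{\alpha/d}\sup(\eps F_X)=-n^{\alpha/d}\inf U_X=n^{\alpha/d}\,\overline{V_X}.
\end{equation}
Dilation by $r$ multiplies $k$ by $r^\alpha$, so $e(X)$ is invariant under dilations. We let $e_N(M_1)$ be its infimum over configurations of $N$ points. The last expression in (\ref{e}) turns the problem into one about the integral of a nonnegative function.

In all the estimates below $r$ is large. The letter $C$ denotes constants which may depend on $d$, $\alpha$, the models and the order of the derivatives involved, but not on $r$, $n$ or the configuration. We fix
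$$
b:=d+\alpha-1>0\qquad\text{and an integer }m>d+b+\alpha .
$$
We shall use the following notation and elementary facts.

\begin{enumerate}
\item For $h\ge0$, let $Ph(x):=\int_M(1+|x-y|)^{-d-b}h(y)\,dy$. Then $\overline{Ph}\le C\overline h$, $\sup Ph\le C\sup h$ and $PPh\le CPh$. The values of $Ph$ at points a bounded distance apart are comparable.

\item Let $|f|_j(x)$ be the $C^j$ norm of $f$ on $B(x,1)$. For a vector measure $J$, let $|J|$ be its total variation, define $\langle\dv J,f\rangle:=-\langle J,df\rangle$, and put
$$
[J](x):=\sup\{|\langle J,\xi\rangle|:\ \xi\text{ a smooth $1$-form supported in }B(x,1),\ \|\xi\|_{C^m}\le1\}.
$$
Fix a smooth radial bump $\vartheta(|x-y|)\ge0$ of integral $1$, supported where $|x-y|<1$. Writing $\xi=\int\vartheta(|\cdot-y|)\,\xi\,dy$, we get for every smooth $\xi$
\begin{equation}\label{pairing}
|\langle J,\xi\rangle|\le C\int_M[J]\,|\xi|_m\,dy .
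\end{equation}

\item Fix a smooth $\theta:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put $\kappa:=-\eps\theta g_\alpha$, and let $K_0$ be the operator with kernel $k_0(x,y):=\kappa(|x-y|)$. Then $k-k_0$ is smooth; on a torus this follows from Poisson summation. In normal coordinates on balls of bounded radius,
\begin{equation}\label{far}
|\partial_x^\beta\partial_y^\gamma(k-k_0)(x,y)|\le C(1+|x-y|)^{\alpha-|\beta|-|\gamma|},\qquad|\beta|+|\gamma|>\alpha,
\end{equation}
by the homogeneity of $g_\alpha'$ and scaling from $M_1$.

\item Operators with radial kernels commute with Killing fields, and each unit tangent vector extends to a Killing field with uniformly bounded derivatives. In particular, $|K_0f|_j(x)\le C\|f\|_{C^j(B(x,2))}$.
\end{enumerate}

We also fix an even function $\psi\in C_c^\infty(\R^d)$, supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,m$. By Taylor's formula, $f-\psi*f$ is bounded in terms of the nearby derivatives of $f$ of order $m$.

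\begin{lemma}\label{lemA}
The operator $K$ is invertible on distributions of mean zero. Let $A:=\nabla\Delta^{-1}K^{-1}$, where both inverses are taken to annihilate constants. Then $K\dv Af=f-\overline f$ and
$$
|Af|_j\le CP\big(|f|_{j+m}\big)\quad(f\in C^\infty),\qquad [Af]\le CP|f|\quad(f\in L^1).
$$
\end{lemma}
\begin{proof}
On $M_1$, $K$ is a classical pseudodifferential operator of order $-d-\alpha$. Its principal symbol is a nonzero multiple of $|\xi|^{-d-\alpha}$, see \cite[Chapter 7]{T}. Its null space consists of the constants. On a torus this is clear from (\ref{Fper}). On $\Sp^d$, by the Funk--Hecke formula, the eigenvalue on harmonics of degree $l\ge1$ is a fixed nonzero multiple of $(1-\alpha/2)_{l-1}/(d+\alpha/2)_l$, in Pochhammer's notation, and this does not vanish by (\ref{standing}). Hence $K^{-1}$ is pseudodifferential \cite[\S8]{Sh}, and $A$ has order $b$. The identity for $K\dv A$ is immediate.

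An operator of order $q>0$ has a symbol $O((1+|\xi|)^q)$ and a kernel $O(|x-y|^{-d-q})$ off the diagonal. Apply these two bounds to $\nabla^jA$ and a function supported in a ball of radius $1/r$ in $M_1$, and dilate by $r$, which multiplies $A$ by $r^{-b}$. Since $m>d+b$, we find that for $f$ supported in $B(y,1)\subset M$,
$$
|\nabla^jAf(x)|\le C(1+|x-y|)^{-d-b}\|f\|_{C^{j+m}}.
$$
Decomposing a general $f$ with the bumps $\vartheta$ gives the first estimate. The same bound for the transpose of $A$, with $j=0$, gives the second.
\end{proof}

The next lemma expresses the long range part of a potential through a smooth vector field.

\begin{lemma}\label{lemH}
There is a linear map $\HH$ from vector measures to smooth vector fields such that
$$
K\dv J=K_0\dv J+K\dv\HH J+\mathrm{const},\qquad |\HH J|_j\le CP[J]\quad(j\ge0).
$$
\end{lemma}
\begin{proof}
Take a partition of unity $(\zeta_i)$ with bounded derivatives, subordinate to a cover by unit balls with bounded overlap. Put $\Sm J:=\sum_i\psi*(\zeta_iJ)$, the convolution being applied to the components of $\zeta_iJ$ in normal coordinates about the centre of the $i$-th ball. By (\ref{pairing}), $|\Sm J|_j\le CP[J]$. We have
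$$
(K-K_0)\dv J=K\dv\Sm J+w,\qquad w:=(K-K_0)\dv(J-\Sm J)-K_0\dv\Sm J .
$$
Now $\langle J-\Sm J,\xi\rangle=\langle J,\sum_i\zeta_i(\xi-\psi*\xi)\rangle$. Take for $\xi$ an $x$-derivative of $d_y(k-k_0)(x,y)$. By (\ref{far}) and the vanishing moments of $\psi$, the form $\sum_i\zeta_i(\xi-\psi*\xi)$ and its derivatives are $O((1+|x-y|)^{\alpha-m})$. Thus (\ref{pairing}) and fact 4 give $|w|_j\le CP[J]$ for every $j$. By Lemma \ref{lemA} we may take $\HH J:=\Sm J+Aw$.
\end{proof}

Finally, a configuration is well distributed wherever $PV_X$ is small compared with $n$.

\begin{lemma}\label{source}
Let $X$ have density $n$, and put $V=V_X$, $J=AV$ and $\Phi=V-K_0(X-n)$. Then $J\in L^1$, $X-n=\dv J$, the function $\Phi$ is smooth, and
\begin{gather}
[J]+|\Phi|_j\le CPV,\qquad X(B(x,2))\le C\big(n+PV(x)\big),\label{s1}\\
|J|(B(x,1))\le C\big(\lambda n+\lambda^{-d-m}PV(x)\big),\qquad0<\lambda\le1.\label{s2}
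\end{gather}
\end{lemma}
\begin{proof}
We have $J=\nabla w$ with $w=\Delta^{-1}(X-n)$, so $J\in L^1$ and $\dv J=X-n$. The bound for $[J]$ is in Lemma \ref{lemA}. Testing $X=n+\dv J$ with a bump gives the bound for $X(B(x,2))$.

Since $\Phi=(K-K_0)\dv J+\mathrm{const}$, (\ref{pairing}) and (\ref{far}) show that its derivatives of order at least $m$, in normal coordinates, are $O(PV)$. Hence all derivatives of $\Phi-\psi*\Phi$ are $O(PV)$. A derivative of $\psi*\Phi$ at a point has the form $\int Vf\,dy+\langle J,dK_0f\rangle$, where $f$ is a smooth bump near that point. This is $O(PV)$ too, which proves (\ref{s1}).

Let $\vartheta_\lambda\ge0$ be a radial bump of radius $\lambda$ and integral $1$, and let $w_\lambda(x):=\int\vartheta_\lambda(|x-y|)w(y)\,dy$. By fact 4, $|\nabla w_\lambda|\le C\lambda^{-d-m}[J]$. By Gauss's theorem, the equation $\Delta G=\delta_y-\vartheta_\lambda(|\cdot-y|)$ has a radial solution $G(|x-y|)$ which vanishes outside $B(y,\lambda)$ and has gradient $O(|x-y|^{1-d})$. Since $(w-w_\lambda)(x)=\int G(|x-y|)\,d(X-n)(y)$,
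$$
\int_{B(x,1)}|J-\nabla w_\lambda|\,dy\le C\lambda\,(X+n)(B(x,2)),
$$
and (\ref{s2}) follows.
\end{proof}

\section{Flat tori}\label{tori}

\begin{lemma}\label{repl}
If $M_1$ is a torus, then $\liminf_{N}e_N(M_1)=\inf_Ne_N(M_1)$, and this number is positive and finite.
\end{lemma}
\begin{proof}
Each $e_N(M_1)$ is finite because $k$ is bounded below. A configuration which is periodic under $\Lambda$ is also periodic under $j\Lambda$, with the same function (\ref{Fper}). Hence $e_{j^dN}(M_1)\le e_N(M_1)$ for all integers $j\ge1$, which gives the equality.

Let $X$ have a large number of points. Dilate it so that its density is a fixed number $n_0$, small enough that $B(x,1)$ misses $X$ for at least half of the points $x\in M$. For such $x$, testing $X-n_0=\dv J$ with a bump in $B(x,1)$ and using (\ref{s1}) gives $n_0\le CPV_X(x)$. Thus $\overline{V_X}\ge n_0/C$, and $e(X)$ is bounded away from $0$.
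\end{proof}

The following result is part of the universal optimality theorem of Cohn, Kumar, Miller, Radchenko and Viazovska. It extends to configurations with repeated points by continuity.

\begin{theorem}[\cite{CKMRV}]\label{univ}
Let $\Lambda$ be the $E_8$ or the Leech lattice, of covolume $1$. If $X$ is a periodic configuration of density $1$ in the same space, with points $x_1,\dots,x_N$ in a fundamental domain, then
$$
\frac1N\sum_{j=1}^N\sum_{y\in X}e^{-t|x_j-y|^2}\ge\sum_{v\in\Lambda}e^{-t|v|^2},\qquad t>0 .
$$
\end{theorem}

We combine it with the usual comparison between polarization and energy (cf.\ \cite{ES}) and a decomposition into Gaussians, used for jellium energies in \cite{PS2}.

\begin{proposition}\label{lattice}
Under the hypotheses of Theorem \ref{explicit}, $c^\eps_{\alpha,d}=\eps\zeta_\Lambda(-\alpha)>0$.
\end{proposition}
\begin{proof}
For $\xi\ne0$,
$$
\widehat g_\alpha(\xi)=\frac{\Gamma(\frac{d+\alpha}2)}{\pi^{\alpha+d/2}\,\Gamma(-\frac\alpha2)}\,|\xi|^{-d-\alpha}
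=\frac1{\Gamma(-\frac\alpha2)}\int_0^\infty\Big(\frac\pi t\Big)^{d/2}e^{-\pi^2|\xi|^2/t}\,\frac{dt}{t^{1+\alpha/2}} .
$$
Since $\alpha>0$, the series (\ref{Fper}) converges absolutely. For periodic $X$ of density $1$, Poisson summation gives
$$
\eps F_X(x)=\frac1{|\Gamma(-\frac\alpha2)|}\int_0^\infty\Big(\sum_{y\in X}e^{-t|x-y|^2}-\Big(\frac\pi t\Big)^{d/2}\Big)\frac{dt}{t^{1+\alpha/2}} .
$$
By Theorem \ref{univ}, $\sup\eps F_X\ge N^{-1}\sum_j\eps F_X(x_j)\ge\eps F_\Lambda(0)$. The nonzero Fourier coefficients of $\eps F_\Lambda$ are positive, so $\sup\eps F_\Lambda=\eps F_\Lambda(0)>0$. Finally, $F_\Lambda(0)=\sum_{\xi\in\Lambda^*\setminus\{0\}}\widehat g_\alpha(\xi)=\zeta_\Lambda(-\alpha)$ by the functional equation of the Epstein zeta function.
\end{proof}

\section{Correcting a potential by moving the points}\label{moving}

\begin{lemma}\label{equi}
Let $0<\delta\le1$, and suppose that $X-n=\dv J$ with $|J|(B(x,1))\le\delta n$ for all $x\in M$. Then $X(B(x,1))\le Cn$ for all $x$, and the following hold.\\
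1) If $f$ is Lipschitz and supported in a ball of radius $3$, then $|\int f\,d(X-n)|\le C\delta n\Lip f$.\\
2) If $f$ is supported in $B(x,2)$, $|f|\le1$ and $|\nabla f(y)|\le1/|x-y|$, then $|\int f\,d(X-n)|\le C\sqrt\delta\,n$.\\
3) $K_0(X-n)\ge-C\sqrt\delta\,n$, and $\int_{B(x,1)}|K_0(X-n)|\,dy\le Cn$.
\end{lemma}
\begin{proof}
Assertion 1) is clear for smooth $f$ and follows in general by approximation. Applied to tent functions, it gives $X(B(x,t))\le Cn(t^d+\delta/t)$ for $t\le1$. For 2), split $f$ into a bounded part supported in $B(x,\sqrt\delta)$ and a part with Lipschitz constant $C/\sqrt\delta$, and use these two bounds.

For $\alpha>0$, the first inequality in 3) follows from 2). For $\alpha=0$, we bound $\kappa$ from below by $\min(\kappa,\log(1/\sqrt\delta))$. This function has Lipschitz constant at most $C/\sqrt\delta$, and the truncation changes $\int k_0(x,y)\,dy$ by $O(\delta^{d/2})$, so 1) applies. The second inequality holds because $k_0$ is integrable.
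\end{proof}

The following proposition is the main tool. Its conclusion does not involve the actual potential $U_X$, which may be very large.

\begin{proposition}\label{move}
There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, let $X-n=\dv J$, and let $\vphi\in C^\infty(M)$ and a Borel function $h$ satisfy, for all $x$,
$$
|J|(B(x,1))\le\delta n,\qquad [J](x)+|\vphi|_{m+3}(x)\le h(x)\le\delta n .
$$
If $T:=K_0(X-n)+\vphi\ge0$, then there is a configuration $Y$ with $\#Y=\#X$ and
$$
-\inf U_Y\le(1+C\delta)\,\overline T+C\sqrt\delta\ \overline h .
$$
\end{proposition}
\begin{proof}
Let $\widetilde h(x):=\int\vartheta(|x-y|)Ph(y)\,dy$. This function is comparable to $Ph$, and $|\widetilde h|_j\le CPh$. Put
$$
\vphi_1:=\vphi+C_2\sqrt\delta\,\widetilde h,
$$
where $C_2$ will be chosen at the end. If $\delta_0$ is small in terms of $C_2$, then $P(|\vphi_1|_{m+3})\le2Ph$ and $|\nabla\vphi_1|\le2\delta n$. Only these two bounds on $\vphi_1$ are used before $C_2$ is chosen.

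\smallskip
\emph{Choice of the flow.} Consider the closed convex set of $C^2$ vector fields
$$
\mathcal C:=\{u:\ |u|_2\le C_1Ph/n\text{ on }M\},
$$
where $C_1\ge1$. For $u\in\mathcal C$ we have $\|u\|_{C^2}\le CC_1\delta$. Let $\Theta_t$ be the flow of $u$ and $X_t:=\Theta_t(X)$. Since $\partial_tX_t=-\dv(uX_t)$,
\begin{equation}\label{Ju}
X_1-n=\dv(J_u-nu),\qquad J_u:=J-\int_0^1u\,(X_t-n)\,dt .
\end{equation}
No point moves by more than $CC_1\delta$. Hence, for $f$ supported in a unit ball, Lemma \ref{equi} gives $|\int f\,d(X_t-n)|\le CC_1\delta n\Lip f$. Taking $f=\xi(u)$ for a test form $\xi$, we obtain
$$
[J_u]\le h+CC_1^2\delta\,Ph .
$$
So $P[J_u]\le2Ph$ if $\delta_0$ is small in terms of $C_1$. By Lemmas \ref{lemA} and \ref{lemH}, the field
$$
\mathcal Tu:=n^{-1}(\HH J_u-A\vphi_1)
$$
then satisfies $|\mathcal Tu|_3\le CPh/n$, with $C$ independent of $C_1$. We choose $C_1$ at least as large as this $C$. Then $\mathcal T$ maps $\mathcal C$ into a relatively compact subset of $\mathcal C$. It is continuous, because $[J_{u'}-J_u]\to0$ uniformly when $u'\to u$ in $C^2$. By Schauder's theorem it has a fixed point $u$. Put $\Theta:=\Theta_1$ and $Y:=\Theta(X)$.

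\smallskip
\emph{The new potential.} By (\ref{Ju}), Lemma \ref{lemH} and the equation $\HH J_u-nu=A\vphi_1$, there is a constant $c$ such that
\begin{equation}\label{UY}
U_Y=K_0\dv J_u+\vphi_1+c=K_0(Y-n+n\dv u)+\vphi_1+c .
\end{equation}
At the point $\Theta y$, the density of the image measure $\Theta_*(n\,dx)$ equals $n\exp(-\int_0^1\dv u(\Theta_ty)\,dt)$. This density therefore differs from $n-n\dv u$ by $O((Ph)^2/n)=O(\delta Ph)$. Hence
$$
Y-n+n\dv u=\Theta_*(X-n)+O(\delta Ph)\,dx .
$$
Fix $x\notin X$ and put $\mu:=Ph(x)/n$. We have
$$
K_0\Theta_*(X-n)(\Theta x)-K_0(X-n)(x)=\int f\,d(X-n),
$$
where $f(y):=\kappa(|\Theta x-\Theta y|)-\kappa(|x-y|)$. On $B(x,3)$ the map $\Theta-\mathrm{id}$, with values in $\R^{d+1}$ for a sphere and in $\R^d$ for a torus, has $C^1$ norm $O(\mu)$. Also $|\kappa'(t)|\le C/t$ and $|\kappa''(t)|\le C/t^2$. It follows that $f$ is supported in $B(x,2)$, that $|f|\le C\mu$, and that $|\nabla f(y)|\le C\mu/|x-y|$. By Lemma \ref{equi}, the integral is $O(\sqrt\delta\,Ph(x))$. Moreover $|\vphi_1(\Theta x)-\vphi_1(x)|\le C\delta Ph(x)$. Thus (\ref{UY}) yields
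$$
\big|U_Y(\Theta x)-c-T(x)-C_2\sqrt\delta\,\widetilde h(x)\big|\le C\sqrt\delta\,Ph(x),
$$
with $C$ independent of $C_2$. We choose $C_2$ so that $C_2\widetilde h\ge CPh$. Then
$$
0\le U_Y\circ\Theta-c\le T+C\sqrt\delta\,Ph\qquad\text{on }M\setminus X .
$$
Therefore $-\inf U_Y\le-c=\overline{U_Y-c}$. The Jacobian of $\Theta$ is at most $1+C\delta$, and a change of variables completes the proof.
\end{proof}

\section{Case of the sphere: comparison of models}\label{sphere}

We shall show that a configuration on one model yields configurations which are almost as good on any other model, for every large number of points. The plan is as follows. We first choose a scale at which $PV_X\ll n$ outside a very small set, and select a large cube on which $V_X$ has at most its average size. We cut off the field $J$ near the exceptional set and near the boundary of the cube, and pack the second manifold with copies of the result. This produces a signed measure, which we round to a configuration without changing its mass. Proposition \ref{move} then repairs the potential.

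The scale is provided by the following lemma. Markov's inequality would bound each term of the sum by the same quantity; the point is that the whole sum obeys this bound.

\begin{lemma}\label{scale}
Let $X$ be a configuration and $\delta>0$. For $R=1,2,4,\dots$, dilate $X$ to density $n=R^d$, and let $\beta_R$ be the proportion of the manifold on which $PV_X>\delta n$. Then
$$
\sum_RR^{d+\alpha}\beta_R\le Ce(X)/\delta .
$$
\end{lemma}
\begin{proof}
We work at density $1$, and put $V=V_X$, $a=d+\alpha$ and $V_t(x)=t^{-d}\int_{B(x,t)}V\,dy$ for $t=1,2,4,\dots$. We claim that for each $\gamma>0$,
\begin{equation}\label{cover}
\sum_t\gamma t^a\,|\{V_t>\gamma t^a\}|\le C\int_MV\,dx .
\end{equation}
The balls $B(x,t)$ with $V_t(x)>\gamma t^a$ have bounded radii. Select disjoint ones $B(x_i,t_i)$ greedily, in order of decreasing radius. If $V_t(x)>\gamma t^a$, then $x\in B(x_i,2t_i)$ for some $i$ with $t_i\ge t$. So the sum in (\ref{cover}) is at most $C\sum_i\gamma t_i^{d+a}\le C\int V\,dx$, as claimed.

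After rescaling to density $1$, the set which defines $\beta_R$ is contained in $\{C\sum_{j\ge0}2^{-jb}V_{2^jR}>\delta R^a\}$. At each point of this set there is a $j\ge0$ such that $V_t>\gamma_jt^a$, where $t=2^jR$ and $\gamma_j=C^{-1}\delta\,2^{j(b/2-a)}$. Since $R^a=C\delta^{-1}2^{-jb/2}\gamma_jt^a$, the lemma follows by applying (\ref{cover}) for each $j$ and summing.
\end{proof}

\begin{proposition}\label{compare}
For any two models $M_1$ and $M_1'$, possibly equal,
$$
\limsup_{N\to\infty}e_N(M_1')\le\liminf_{N\to\infty}e_N(M_1).
$$
\end{proposition}
\begin{proof}
Let $c$ be a finite number larger than the right side. Then there are configurations $X$ on $M_1$ with $e(X)\le c$ and with arbitrarily many points. Fix a small $\eta>0$ and put
$$
\lambda:=\eta^{d+2},\qquad\delta:=\lambda^{d+m+1}.
$$
The constants $C$ below do not depend on $\eta$.

\smallskip
\emph{Step 1: choice of the scale and of the cube.} By Lemma \ref{scale}, there is a finite set of values of $R$, all with $R^d\ge\eta^{-d-1}$ and independent of $X$, one of which satisfies $R^{d+\alpha}\beta_R\le\eta^2$. Passing to a subsequence, we may assume that it is the same for all our $X$. Put
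$$
n:=R^d,\qquad\tau:=\eta\,n^{-\alpha/d},\qquad Q:=[-\ell,\ell]^d\ \text{ with }\ell\ge n/\tau .
$$
We dilate $M_1$ to $M$ so that $X$ has density $n$. Given a large integer $N'$, we dilate $M_1'$ to $M'$ so that $n|M'|=N'$. From now on $\eta$, $n$ and $\ell$ are fixed, while $\#X$ and $N'$ are sufficiently large. Let $V$, $J$, $\Phi$ be as in Lemma \ref{source}, and let $E:=\{PV>\delta n\}$.

By a \emph{chart} we mean a local isometry from $\R^d$ in the case of a torus, and the inverse of Lambert's azimuthal equal-area projection, with any centre and frame, in the case of a sphere. Charts preserve volume. On a fixed neighbourhood of $Q$ they become arbitrarily close to isometries, with all derivatives, as the manifold grows. Averaging over the translations or rotations of $M$, we find a chart $\Psi$ such that the mean value $\langle\cdot\rangle$ over $\Psi(Q)$ satisfies
\begin{equation}\label{window}
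\big\langle V+\eta^{1/8}PV+\eta^{-1}n\mathbf 1_E\big\rangle\le\big((1+C\eta^{1/8})c+\eta\big)n^{-\alpha/d}.
\end{equation}
We identify $\Psi(Q)$ with $Q$. Since $\Psi$ preserves volume, the equation $X-n=\dv J$ remains exact.

We also choose charts $\Psi_i$ of $M'$ such that the sets $\Psi_i(Q)$ are disjoint and leave uncovered a proportion at most $C/\ell$ of $M'$. On a torus, centre them on a cubic grid of step $2\ell+1$. On a sphere, first cover all but a proportion $1/\ell$ of it by finitely many disjoint caps of very small angular radius, and use such a grid in normal coordinates in each cap. A function or vector field compactly supported inside $Q$ will be carried to $M'$ by all the $\Psi_i$ at once and extended by $0$, without change of notation.

\smallskip
\emph{Step 2: cutting off the field.} Let $C_0$ be such that $PV(x)\le C_0PV(y)$ whenever $|x-y|\le50$. Put
$$
Z:=\{z\in Q:\ PV(z)>C_0\delta n\}\cup(\R^d\setminus Q).
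$$
Let $Z_t$ be the open $t$-neighbourhood of $Z$, and $\Omega_t:=\bigcup_i\Psi_i(\R^d\setminus Z_t)$. A point of $Q\cap Z_{40}$ lies in $E$ or within distance $40$ of $\partial Q$. Therefore
\begin{equation}\label{beta}
\beta:=\frac{|M'\setminus\Omega_{40}|}{|M'|}\le\langle\mathbf 1_E\rangle+\frac C\ell .
\end{equation}
For $j=1,2,3$, take smooth functions $\chi_j:\R^d\to[0,1]$ with derivatives bounded by $C$, equal to $0$ on $Z_{10j}$ and to $1$ outside $Z_{10j+1}$. On $M'$ we define
$$
J_1:=\chi_1J,\qquad\nu:=n+\dv J_1=\chi_1X+(1-\chi_1)n+\nabla\chi_1\cdot J .
$$
The signed measure $\nu$ has total mass $N'$. By (\ref{s1}), (\ref{s2}) and the choice of $\delta$, on each unit ball $B$ of $M'$ we have
\begin{equation}\label{nu}
|J_1|(B)+|\nabla\chi_1\cdot J|(B)\le C\lambda n,\qquad|\nu|(B)\le Cn .
\end{equation}

On $\Omega_{12}$, the measure $\nu$ consists of copies of points of $X$. We claim that each component of $O:=M'\setminus\Omega_{12}$ has integer mass. The set $Z_{12}$ has one unbounded component, and finitely many bounded ones, which lie inside $Q$. If $H$ is a bounded component, the restriction of $(1-\chi_1)J$ to $H$ has compact support in $H$, and its divergence is $X-\nu$. So $\nu(\Psi_i(H))=X(H)$ is an integer. The rest of $O$ is connected, since $M'$ and $\partial Q$ are connected; here we use $d\ge2$. Its mass is $N'$ minus a sum of integers, which proves the claim.

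\smallskip
\emph{Step 3: rounding.} Partition $M'$ into the Voronoi cells of a maximal $\eta$-separated set. Each cell $L$ lies within distance $\eta$ of its centre and contains the ball of radius $\eta/2$ about it. Test $\nu$ with a tent function of height $1$ on that ball. Since $\chi_1X+(1-\chi_1)n\ge0$, (\ref{nu}) gives, for small $\eta$,
\begin{equation}\label{cell}
\nu(L)\ge n\big(C^{-1}\eta^d-C\lambda/\eta\big)\ge n\eta^d/(2C)\ge1/(2C\eta).
\end{equation}
Form a graph on the cells which meet $O$, joining two cells if their centres are within distance $3\eta$. Its degrees are bounded by $C$. The union of the cells in a component of this graph consists of whole components of $O$ and a subset of $\Omega_{12}$, so it has integer mass.

Move the mass of $\nu$ in each of these cells to its centre. Then choose a rooted spanning tree in each component of the graph. From each vertex other than the root, send to its parent the fractional part of the total $\nu$-mass of the subtree at that vertex. Afterwards every subtree, and hence every vertex, has integer mass. The mass at a vertex has changed by at most $C$, so it is still positive by (\ref{cell}). Leaving $\nu$ unchanged in the other cells, we obtain a configuration $X'$ of exactly $N'$ points.

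All the transfers can be made along geodesics of length at most $C\eta$. Thus $X'-\nu=\dv J_2$, where $J_2$ is supported outside $\Omega_{13}$ and $|J_2|(B)\le C\eta(n+\eta^{-d})$ on unit balls. With $J':=J_1+J_2$, we have
\begin{equation}\label{Xprime}
X'-n=\dv J',\qquad|J'|(B)\le C\eta n .
\end{equation}
On $\Omega_{13}$, the configuration $X'$ coincides with the copies of $X$.

\smallskip
\emph{Step 4: repairing the potential.} By (\ref{Xprime}) and Lemma \ref{equi}, there is a constant $C_3$ with $K_0(X'-n)\ge-C_3\sqrt\eta\,n$. On $M'$ put
$$
\vphi:=\chi_2\Phi+C_3\sqrt\eta\,n(1-\chi_3)+\tau,\qquad T:=K_0(X'-n)+\vphi .
$$
As the manifolds grow, $\kappa(|\Psi_iz-\Psi_iz'|)-\kappa(|\Psi z-\Psi z'|)\to0$ uniformly for $z\ne z'$ in $Q$. This holds for $\alpha=0$ as well, because the ratio of the two distances tends to $1$. At a point of the support of $\chi_2$, the functions $K_0(X'-n)$ and $K_0(X-n)=V-\Phi$ involve corresponding points of $X'$ and $X$, at most $Cn$ in number. So they differ there by at most $\tau$, and
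$$
T=\chi_2V+(1-\chi_2)K_0(X'-n)+C_3\sqrt\eta\,n(1-\chi_3)+\tau',\qquad0\le\tau'\le2\tau .
$$
Since $\chi_3=0$ wherever $\chi_2<1$, we have $T\ge0$. By the integral bound in Lemma \ref{equi},
$$
\overline T\le\langle V\rangle+Cn\beta+2\tau .
$$
Let $h:=C(PV+\tau)$ on $\Omega_{40}$, where $PV$ is copied from $Q$, and $h:=C\sqrt\eta\,n$ elsewhere. By (\ref{s1}) and (\ref{Xprime}), for a suitable $C$ we have $[J']+|\vphi|_{m+3}\le h$. Also
$$
h\le C\sqrt\eta\,n,\qquad\overline h\le C\big(\langle PV\rangle+n\beta+\tau\big).
$$
We apply Proposition \ref{move} with $C\sqrt\eta$ in place of $\delta$. Using (\ref{beta}) and $n/\ell\le\tau$, we get a configuration $Y$ of $N'$ points on $M'$ with
$$
-\inf U_Y\le(1+C\sqrt\eta)\langle V\rangle+C\eta^{1/4}\langle PV\rangle+Cn\langle\mathbf 1_E\rangle+C\tau .
$$
For small $\eta$, (\ref{window}) now gives $e_{N'}(M_1')\le(1+C\eta^{1/8})c+C\eta$ for all large $N'$. It remains to let $\eta\to0$ and to let $c$ decrease to the lower limit.
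\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{explicit}]
By Proposition \ref{compare}, $e_N(M_1)$ has a limit $c_*\in[0,\infty]$ which is the same for all models. By Lemma \ref{repl}, $0<c_*<\infty$, and $c_*=\inf_Ne_N(\R^d/\Lambda)$ for every lattice $\Lambda$. Taking the infimum over $\Lambda$ and using the invariance of (\ref{e}) under dilations, we get $c_*=c^\eps_{\alpha,d}$. Since $e_N(\Sp^d)=(N/|\Sp^d|)^{\alpha/d}D_N^\eps$, this proves Theorem \ref{main}. Theorem \ref{explicit} follows from it and Proposition \ref{lattice}, noting that $\Gamma(-\alpha/2)<0$ for $0<\alpha<2$.
\end{proof}

We add three comments on the constants.
\begin{enumerate}
\item For $\alpha=0$, Theorem \ref{main} is an asymptotic formula of Szeg\H{o}--Widom type:
$$
\min_{x_1,\dots,x_N}\ \max_{x\in\Sp^d}\ \prod_{j=1}^N|x-x_j|=\big(e^{c^+_{0,d}}+o(1)\big)e^{NW_0},\qquad e^{c^+_{0,d}}>1 .
$$
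\item Since $\zeta_{E_8}(s)=240\cdot2^{-s/2}\zeta(s/2)\zeta(s/2-3)$, the constant for the largest minimum of the ordinary sum of distances on $\Sp^8$ is
$$
c^-_{1,8}=-240\sqrt2\,\zeta(-1/2)\,\zeta(-7/2)\approx0.313 .
$$
\item The proof of Proposition \ref{lattice} applies to every lattice which has the property in Theorem \ref{univ}. For the triangular lattice, this property is the planar case of the conjecture of Cohn and Kumar \cite{CK}, which therefore implies Theorem \ref{explicit} for $d=2$.
\end{enumerate}

\begin{remark}
We have not evaluated $c^\eps_{\alpha,d}$ for $\alpha=0$, nor for the sign opposite to that of $\Gamma(-\alpha/2)$. The method also does not apply to the two-sided quantity $\inf_X\sup|F_X|$. In Step 4, the error along the seams is absorbed by a term of one sign which is large but has small mean, and no such term is available when $F_X$ must be bounded from both sides.
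\end{remark}

\begin{thebibliography}{99}
\bibitem{BKMS} D. Bilyk, L. Kryvonos, R. W. Matzke, E. Saff, Energy, polarization, and separation of greedy sequences for Riesz and Green kernels, arXiv:2604.14326.
\bibitem{BMMS} D. Bilyk, M. Mastrianni, R. W. Matzke, S. Steinerberger, Polarization and greedy energy on the sphere, arXiv:2302.13067.
\bibitem{BRV} A. Bondarenko, D. Radchenko, M. Viazovska, Optimal asymptotic bounds for spherical designs, Ann. of Math. 178 (2013), 443--452.
\bibitem{B} S. Borodachov, Min-max polarization for certain classes of sharp configurations on the sphere, arXiv:2203.13756.
\bibitem{BHRS} S. V. Borodachov, D. P. Hardin, A. Reznikov, E. B. Saff, Optimal discrete measures for Riesz potentials, Trans. Amer. Math. Soc. 370 (2018), 6973--6993.
\bibitem{BHS} S. V. Borodachov, D. P. Hardin, E. B. Saff, \emph{Discrete Energy on Rectifiable Sets}, Springer, 2019.
\bibitem{CK} H. Cohn, A. Kumar, Universally optimal distribution of points on spheres, J. Amer. Math. Soc. 20 (2007), 99--148.
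\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko, M. Viazovska, Universal optimality of the $E_8$ and Leech lattices and interpolation formulas, Ann. of Math. 196 (2022), 983--1082.
\bibitem{ES} T. Erd\'elyi, E. B. Saff, Riesz polarization inequalities in higher dimensions, J. Approx. Theory 171 (2013), 128--147.
\bibitem{HKS} D. P. Hardin, A. P. Kendall, E. B. Saff, Polarization optimality of equally spaced points on the circle for discrete potentials, Discrete Comput. Geom. 50 (2013), 236--243.
\bibitem{HX} H. Hedenmalm, S.-Y. Xie, Exponential Green energies, quantization, and minimizers on compact Riemann surfaces, arXiv:2610.15004.
\bibitem{Mo} J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965), 286--294.
\bibitem{PS1} M. Petrache, S. Serfaty, Next order asymptotics and renormalized energy for Riesz interactions, J. Inst. Math. Jussieu 16 (2017), 501--569.
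\bibitem{PS2} M. Petrache, S. Serfaty, Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn--Kumar conjecture, Proc. Amer. Math. Soc. 148 (2020), 3047--3057.
\bibitem{SS} E. Sandier, S. Serfaty, 2D Coulomb gases and the renormalized energy, Ann. Probab. 43 (2015), 2026--2083.
\bibitem{Sh} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.
\bibitem{St} K. B. Stolarsky, The sum of the distances to $N$ points on a sphere, Pacific J. Math. 57 (1975), 563--573.
\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations II}, 2nd ed., Springer, 2011.
\bibitem{W1} G. Wagner, On means of distances on the surface of a sphere (lower bounds), Pacific J. Math. 144 (1990), 389--398.
\bibitem{W2} G. Wagner, On means of distances on the surface of a sphere. II (upper bounds), Pacific J. Math. 154 (1992), 381--396.
\end{thebibliography}
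\end{document}
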